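\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Higgs-induced CP violation in top pair production at an
$e^+e^-$ collider\\ to all orders in the QCD Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutral Higgs boson with scalar and pseudoscalar couplings makes the
rates of $e^+e^-\to t_L\bar t_L$ and $t_R\bar t_R$ differ. This asymmetry
has been known at one loop, without gluon exchange. We sum the QCD Coulomb
interaction to all orders in $\alpha_s/\beta$ and $\alpha_s m_t/m_H$, where
$\beta$ is the top velocity, and obtain the asymmetry in closed form.
Near threshold the one-loop result, which vanishes as $\beta^2$, is not the
leading term. For $m_H\gg\alpha_s m_t$ the leading term is of order
$\alpha_s\beta^0$ and has the opposite sign. We also determine the complete
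energy dependence of the next order for stable quarks.
\end{abstract}

\maketitle

The top quark couples more strongly to the Higgs sector than any other
fermion, and it decays before hadronization can erase its spin. It is
therefore a natural place to look for CP violation of Higgs origin.
Several proposed $e^+e^-$ colliders would collect their top pairs between
threshold and $\sqrt s=380$ GeV. There the quarks are slow and attract each
other strongly. In this paper we calculate what this attraction does to the
CP violating signal.

The signal we consider is the rate difference between the CP conjugate
helicity states $t_L\bar t_L$ and $t_R\bar t_R$, which shows up as a
difference between the energy spectra of the decay leptons and
antileptons~\cite{SP}. Chang, Keung and Phillips~\cite{CKP} obtained it for
$e^+e^-$ annihilation from the absorptive parts of the one-loop dipole form
factors; the complete form factors are given in Ref.~\cite{BSP}. They are
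still the input of detailed collider studies~\cite{B17}, and the recent
analyses of the same mechanism at hadron colliders are also at one
loop~\cite{LHC}.

Because of the CPT theorem, the rate difference needs rescattering. At one
loop the Higgs boson has to supply it, although gluons rescatter the pair far
more efficiently. QCD effects have been studied for \emph{pointlike} dipole
couplings, in the soft gluon approximation~\cite{Rindani} and, in the work
closest to ours, with Coulomb resummation by Je\.zabek, Nagano and
Sumino~\cite{JNS}. Higgs exchange is not pointlike. Gluons act both before and
after it, and their expansion parameter $2C_F\alpha_sm_t/m_H$ is about one half.
Mixed QCD and Higgs effects are known for the CP even cross
section~\cite{even}, but to our knowledge not for the CP odd amplitude. We
shall find that this amplitude is given by a single hypergeometric function.

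We use the couplings of Ref.~\cite{CKP},
\begin{equation}
{\cal L}=-(m_t/v)\,\bar t(AP_L+A^*P_R)t\,H+B\,(m_Z^2/v)\,HZ^\nu Z_\nu\;,
\end{equation}
with $A=A_R+iA_I$ and $v=246$ GeV. We keep one Higgs propagator, so the
effects of several Higgs bosons add. The electron mass is neglected, and the top
width is set to zero until the end. Our notation is
\begin{equation}
m=m_t,\quad \mu=m_H,\quad \omega=\frac{\sqrt s}{2},\quad p=\beta\omega,\quad
a=\frac{C_F\alpha_sm}{2},\quad \xi=\frac{A_RA_Im^2}{4\pi^2v^2}\;,
\end{equation}
where $m$ is the pole mass and $C_F=4/3$.

The vertex $ie\Gamma^j$ for $\gamma^*$ or $Z^*\to t(k)\bar t(k')$ is
\begin{equation}
\Gamma^j_\rho=c_v^j\gamma_\rho+c_a^j\gamma_\rho\gamma_5
+c_d^j\,i\gamma_5\frac{k_\rho-k'_\rho}{2m}+\cdots,\qquad j=\gamma,Z.
\label{vertex}
\end{equation}
Here $c_v^\gamma=\frac23$, $c_a^\gamma=0$,
$c_v^Z=(\frac14-\frac23x_W)/\sqrt{x_W(1-x_W)}$ and
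$c_a^Z=-\frac14/\sqrt{x_W(1-x_W)}$, with $x_W=\sin^2\theta_W$.
The known one-loop result~\cite{CKP,BSP} is
$c_d^j=c_v^j\,\xi D(s)+\delta_{jZ}\,c_{ZH}$, where
\begin{equation}
\im D=\frac{\pi m^2}{2p\omega}\,\varphi(p),\qquad
\varphi(p)=1-\frac{\mu^2}{4p^2}\ln\Bigl(1+\frac{4p^2}{\mu^2}\Bigr)>0\;.
\label{imD}
\end{equation}
The function $D$ describes Higgs exchange between the quarks. It vanishes at
large $s$ and obeys an unsubtracted dispersion relation with the cut $s>4m^2$.
The term $c_{ZH}\propto A_IB$ comes from the $ZH$ intermediate state. It has
no $t\bar t$ cut, so near threshold it acts as a local vertex.

To include gluons we use the standard threshold expansion~\cite{BS}, counting
$\alpha_s\sim\beta\ll1$ and assuming $\mu\gg m\beta^2$. The pair is created by
local vertices and then moves in instantaneous potentials. The CP even
potential is~\cite{pot}
\begin{equation}
V(r)=-\frac{2a}{mr}\Bigl\{1+\frac{\alpha_s}{4\pi}
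\bigl[a_1+2\beta_0\ln(\mu_Rre^{\gamma_E})\bigr]\Bigr\},\qquad
a_1=\frac{43}9,\quad\beta_0=\frac{23}3\;,
\label{V}
\end{equation}
with $\alpha_s$ taken at the scale $\mu_R$.

Let $\bm\Sigma=\bm\sigma_t-\bm\sigma_{\bar t}$. Between two-component spinors
the vector and dipole terms of Eq.~(\ref{vertex}) become
$c_v\sigma^i+ic_dp^i/m$. On such a matrix $\bm\Sigma$ acts by anticommutation
with $\bm\sigma$, so $\Sigma^j\sigma^i=2\delta^{ij}$. The source of the pair is
therefore
\begin{equation}
\Bigl(c_v+\frac{c_d}{2m}\,\bm\Sigma\cdot\bm\nabla\Bigr)\delta^3(\bm r)\;,
\label{source}
\end{equation}
acting on a spin triplet. Its two terms create the ${}^3S_1$ and ${}^1P_1$
states. The axial current creates ${}^3P_1$, which does not feed the $LL$ and
$RR$ modes.

There are also two CP odd potentials. A quark vertex $1+id\gamma_5$ with
momentum transfer $\bm q$ reduces to $1-id\,\bm\sigma\cdot\bm q/2m$, and by C
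invariance the antiquark has the same $d$. A potential $U(r)$ is thus
accompanied by $-(d/2m)\bm\Sigma\cdot\bm\nabla U$. For Higgs exchange
$d=-A_I/A_R$ and $U=-(mA_R/v)^2e^{-\mu r}/4\pi r$, which gives the
monopole--dipole force of Ref.~\cite{MW}. For gluon exchange $U=V$ and
$d=\xi D(0)$, because the chromoelectric dipole moment comes from the same
graph as the electric one. Together,
\begin{equation}
V_{CP}=-\frac{\xi}{2m}\,\bm\Sigma\cdot\bm\nabla
\bigl[\pi c_YY(r)+D(0)V(r)\bigr],\qquad Y(r)=\frac{e^{-\mu r}}r\;.
\label{VCP}
\end{equation}
Higgs exchange in the $s$ channel has zero angular momentum and does not
contribute.

The factor $c_Y$ is the QCD correction to the Higgs potential for $\mu\ll m$.
At zero momentum transfer the scalar and pseudoscalar form factors,
normalized with the pole mass, are $1-3C_F\alpha_s/2\pi$ and
$1-C_F\alpha_s/2\pi$~\cite{FF}. Hence
\begin{equation}
c_Y=1-2C_F\alpha_s/\pi\;.
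\end{equation}
Soft gluons add nothing at this order. The Higgs vertices commute with the
static gluon vertex, so the ladder and crossed graphs sum to the iteration of
the potentials.

We now solve the Schr\"odinger equation to first order in CP violation. Put
$\kappa^2=-p^2$, and first take $\kappa$ real and larger than $2a$. The
physical amplitude is the continuation to $\kappa=-ip$ through $\re\kappa>0$.
Let $u_l$ and $w_l$ be the regular and the decaying solution of
\begin{equation}
\Bigl[-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}+mV+\kappa^2\Bigr]u=0\;,
\end{equation}
with $u_0\to r$, $w_0\to1$, $u_1\to r^2/3$ and $w_1\to1/r$ at the origin.
Both Wronskians $u_l'w_l-u_lw_l'$ equal one. With
$L=-\nabla^2+mV+\kappa^2$, the source $\delta^3(\bm r)$ produces the wave
$\Psi_0=L^{-1}\delta^3=w_0/4\pi r$, and $\bm\nabla\delta^3(\bm r)$ produces
$-\hat{\bm r}\,w_1/4\pi r$. At large $r$ the full wave has the form
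\begin{equation}
\Psi_0\Bigl(c_v-\frac{\hat c_d}{2m}\,\kappa\,\bm\Sigma\cdot\hat{\bm r}\Bigr)\;,
\end{equation}
which defines the effective dipole coupling $\hat c_d$. The common factor
$\Psi_0$ drops out of the asymmetry.

There are three contributions to $\hat c_d$. First, a local dipole vertex is
multiplied by
\begin{equation}
R=\lim_{r\to\infty}\frac{w_1}{\kappa w_0}\;.
\end{equation}
Second, differentiating $L\Psi_0=\delta^3$ gives
$m(\bm\nabla V)\Psi_0=\bm\nabla\delta^3-L\bm\nabla\Psi_0$. The chromoelectric
potential therefore adds $c_v\xi D(0)(R-1)$. These two structures are those
of Ref.~\cite{JNS}. Third, the Higgs potential gives the source
$\frac\pi2c_v\xi c_Y\,\bm\Sigma\cdot\hat{\bm r}\,Y'\Psi_0$. Folding it with the
$P$ wave Green function $u_1(r_<)w_1(r_>)$, we find that it adds
\begin{equation}
c_v\,\xi\,c_YR\,\pi mM,\qquad M=-\int_0^\infty dr\,Y'(r)\,u_1(r)\,w_0(r)\;.
\label{Mdef}
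\end{equation}
Here $w_0$ contains the gluons exchanged before the Higgs boson, and $Ru_1$
those exchanged after it.

Our main step is to evaluate $M$ for the Coulomb potential $mV=-2a/r$. Define
\begin{equation}
\nu=a/\kappa,\qquad\Delta=a^2-\kappa^2,\qquad W=1/r-a\;.
\end{equation}
The radial operators for $l=0$ and $l=1$ factorize~\cite{IH} as
$(W+\partial_r)(W-\partial_r)-\Delta$ and
$(W-\partial_r)(W+\partial_r)-\Delta$. With our normalization this implies
\begin{equation}
\begin{aligned}
(W-\partial_r)w_0&=w_1, & (W+\partial_r)w_1&=\Delta w_0,\\
(W+\partial_r)u_1&=u_0, & (W-\partial_r)u_0&=\Delta u_1.
\end{aligned}
\end{equation}
The first relation gives $R=1-\nu$. Now set $P=u_1w_0$ and $P_l=u_lw_l$. The
$S$ wave Wronskian reads $u_0w_1=1+\Delta P$, and the three products obey the
closed system
\begin{equation}
P'=P_0-P_1,\qquad (P_0+P_1)'=2W(P_0-P_1),\qquad P_0'=2WP_0-2\Delta P-1\;.
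\label{system}
\end{equation}
An integration by parts turns Eq.~(\ref{Mdef}) into
$M=\int_0^\infty Y(P_0-P_1)\,dr$. Thus the CP odd mixing is proportional to
the difference of the CP even Yukawa corrections in the $S$ and $P$ waves, to
all orders in $a$.

Introduce also $J=\int_0^\infty YP_0\,dr$, and let a dot denote $d/d\mu$. All
three products vanish at $r=0$. The Laplace transforms of $P_0$, $P_0-P_1$ and
$P$ are $-\dot J$, $-\dot M$ and $-\dot M/\mu$. The last two of
Eqs.~(\ref{system}) then become
\begin{equation}
(\mu-2a)\dot M-2M=2\mu\dot J,\qquad
2\Delta\dot M=1-2\mu J-\mu(\mu+2a)\dot J\;.
\label{laplace}
\end{equation}
Eliminating $\dot M$, we have
\begin{equation}
4\Delta M=(\mu-2a)(1-2\mu J)-\mu(\mu^2-4\kappa^2)\dot J\;.
\label{MJ}
\end{equation}
Differentiating this and using the second of Eqs.~(\ref{laplace}) again, we get
\begin{equation}
\mu(\mu^2-4\kappa^2)\ddot J+(3\mu^2-4\kappa^2-8a\mu)\dot J-4aJ+1=0\;.
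\end{equation}
The substitution $1-4aJ=(1+2\kappa/\mu)^{-2\nu}\,\Phi(\zeta)$, with
$\zeta=4\kappa^2/\mu^2$, reduces it to the hypergeometric equation
\begin{equation}
\vartheta(\vartheta-1)\Phi=\zeta(\vartheta-\nu)^2\Phi,\qquad
\vartheta=\zeta\,d/d\zeta\;.
\end{equation}
The exponents at $\zeta=1$ are $0$ and $2\nu$, and $0<2\nu<1$. The integral $J$
is analytic for $\re\mu>0$, so only the first exponent is allowed. Also $J\to0$
as $\mu\to\infty$, so $\Phi(0)=1$. By Gauss's sum,
\begin{equation}
\Phi=\frac{\Gamma(1-\nu)^2}{\Gamma(1-2\nu)}\,
{}_2F_1(-\nu,-\nu;1-2\nu;1-\zeta)\;.
\label{Phi}
\end{equation}
In terms of $\Phi$, and with $b=2a/\mu$, Eq.~(\ref{MJ}) reads
\begin{equation}
\frac{8a\Delta}{\mu^2}M=\Bigl(1+\frac{2\kappa}\mu\Bigr)^{-2\nu}
\bigl[(1-\nu\zeta)\Phi-(1-\zeta)\vartheta\Phi\bigr]-(1-b)^2\;.
\end{equation}
The square bracket is the contiguous relation that lowers the first parameter
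of ${}_2F_1$ by one~\cite{DLMF}. We arrive at
\begin{equation}
\begin{aligned}
M&=\frac{\mu^2\,[\,\Omega-(1-b)^2\,]}{8a\,(a^2-\kappa^2)}\;,\\
\Omega&=\frac{\Gamma(1-\nu)\Gamma(2-\nu)}{\Gamma(1-2\nu)}
\Bigl(1+\frac{2\kappa}\mu\Bigr)^{-2\nu}
{}_2F_1\Bigl(-1-\nu,-\nu;1-2\nu;1-\frac{4\kappa^2}{\mu^2}\Bigr).
\end{aligned}
\label{M}
\end{equation}

Above threshold $\nu=i\eta$ with $\eta=a/p$. Let $y=4p^2/(4p^2+\mu^2)$, and let
$S=2\pi\eta/(1-e^{-2\pi\eta})$ be the Sommerfeld factor. The logarithmic
connection formula of ${}_2F_1$~\cite{DLMF} gives a series that converges for
every $p>0$,
\begin{equation}
\begin{aligned}
\Omega&=e^{-2\eta\arctan(2p/\mu)}\Bigl[1-\eta^2y-\eta^2\sum_{n=1}^\infty
\frac{\prod_{k=1}^n(k^2+\eta^2)}{(n-1)!\,(n+1)!}\;y^{n+1}\,T_n\Bigr],\\
T_n&=\ln y+2\re\psi(n+1+i\eta)-\psi(n)-\psi(n+2)-iS/\eta\;,
\end{aligned}
\label{series}
\end{equation}
where $\psi$ is the digamma function. As $p\to0$ it sums to modified Bessel
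functions,
\begin{equation}
\Omega=2b^2e^{-2b}\bigl[K_2(2b)+i\pi I_2(2b)\bigr]\;.
\label{bessel}
\end{equation}

Three limits check Eq.~(\ref{M}) and will be needed below. For $a\to0$,
\begin{equation}
M\to M_0=\frac1{2\kappa}-\frac\mu{2\kappa^2}
+\frac{\mu^2}{4\kappa^3}\ln\Bigl(1+\frac{2\kappa}\mu\Bigr),\qquad
\im M_0=\frac{\varphi(p)}{2p}\;.
\label{M0}
\end{equation}
So $\pi mM_0$ reproduces Eq.~(\ref{imD}) at small $\beta$, including the sign.
For large $\mu$, with $\hat\psi=\psi(1-\nu)+\gamma_E$ and
$\Lambda=\ln(2\kappa/\mu)+\hat\psi$,
\begin{equation}
J=\frac1\mu-\frac{\kappa+2a\Lambda+a}{\mu^2}+\cdots,\qquad
M=\frac2{3\mu}-\frac{\kappa+2a\Lambda+\frac76a}{\mu^2}+\cdots\;.
\label{large}
\end{equation}
The same terms follow directly from the expansions of $u_l$ and $w_l$ at small
$r$. For $\mu\to0$,
\begin{equation}
J\to\frac{\ln(2\kappa/\mu)-\hat\psi}{2\kappa}\;,\qquad
M\to\frac1{2(\kappa-a)}\;.
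\label{small}
\end{equation}
In this limit $Y=-mV/2a$, so the result for the chromoelectric potential
requires $RM=-(R-1)/2a=1/2\kappa$, which is indeed the case.

The same functions give the effect on $R$ of the one-loop term $\delta V$ in
Eq.~(\ref{V}). To first order,
$\delta\ln R=m\int_0^\infty\delta V\,(P_0-P_1)\,dr$. The constant in $\delta V$
needs only $M$ at $\mu=0$. For the logarithm we use
$\ln(\lambda re^{\gamma_E})\to-\int_\lambda^\infty e^{-\mu r}d\mu/\mu$ as
$\lambda\to0$, which leads to $\int_\lambda^\infty M\,d\mu/\mu$. By
Eqs.~(\ref{laplace}) and (\ref{MJ}) the integrand is a total derivative,
\begin{equation}
\frac M\mu=\frac d{d\mu}\Bigl\{M+\frac1\Delta\Bigl[(\kappa^2+a\mu)J
-\frac a2\ln\mu-\frac\mu4(1-\mu J)\Bigr]\Bigr\}\;.
\end{equation}
Inserting the end points from Eqs.~(\ref{large}) and (\ref{small}), we obtain
\begin{equation}
R=1-\nu\Bigl[1+\frac{\alpha_s}{4\pi}(a_1+2\beta_0\ell)\Bigr],\qquad
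\ell=\ln\frac{\mu_R}{2\kappa}+\frac{1+5\nu+2(1-\nu)\hat\psi}{2(1+\nu)}\;.
\label{R}
\end{equation}

It remains to fix the local vertex, without counting the Higgs potential twice.
Eqs.~(\ref{imD}) and (\ref{M0}) show that $\im D=(m/\omega)\,\pi m\im M_0$
exactly. Both $D$ and $M_0$ obey unsubtracted dispersion relations in $p^2$.
Subtracting one from the other, with $\omega_q=\sqrt{m^2+q^2}$, we find
\begin{equation}
D(s)=\frac m\omega\,(\pi mM_0-Q),\qquad
Q=m\int_0^\infty\frac{\varphi(q)\,dq}{\omega_q(\omega_q+\omega)}\;,
\end{equation}
while the relation for $D$ alone gives
$D(0)=m^2\int_0^\infty\varphi(q)\,dq/\omega_q^3$. The function $Q$ is real and
regular at threshold, and $-Q$ is the local part of $D$. Adding the three
contributions, we have our result
\begin{equation}
\begin{aligned}
\hat c_d^{\,j}&=c_v^j\,\xi\hat D+\delta_{jZ}\,R\,c_{ZH}\;,\\
\hat D&=R\,c_Y\,\frac m\omega\,(\pi mM-Q)+(R-1)D(0)\;.
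\end{aligned}
\label{main}
\end{equation}
For $\alpha_s=0$ this is the full relativistic one-loop form factor at every
energy. The use of $m/\omega$ in the QCD terms, and of $c_Y$ in front of $Q$,
is a convention beyond the accuracy stated below.

The asymmetry now follows from the helicity sum of Ref.~\cite{CKP}, with $c_d$
replaced by $\hat c_d$:
\begin{equation}
\delta\equiv\frac{N(t_L\bar t_L)-N(t_R\bar t_R)}{N(t\bar t;\,{\rm all})}
=\frac{\sum_{i=L,R}2\beta g_i\,
\bigl[\,\xi g_i\im\hat D+r_i\im(R\,c_{ZH})\bigr]}
{\sum_{i=L,R}\bigl[(3-\beta^2)g_i^2+2\beta^2r_i^2(c_a^Z)^2\bigr]}\;.
\label{delta}
\end{equation}
Here $r_i=(\frac12\delta_{iL}-x_W)/\sqrt{x_W(1-x_W)}$ and
$g_i=(1-m_Z^2/s)c_v^\gamma+r_ic_v^Z$. The $ZH$ term is accurate to its leading
order in $\alpha_s\sim\beta$. We denote the Higgs exchange term, which is
proportional to $\xi$, by $\delta_H$. Near threshold
$\delta_H=\frac23\xi\beta\im\hat D$.

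The accuracy of $\delta_H$ depends on how the Higgs mass is counted. If
$\mu\sim m\beta$, the Higgs potential contributes at order $\xi$, and
Eq.~(\ref{M}) gives this leading order completely. The terms $Q$, $D(0)$,
$c_Y-1$ and $\delta V$ make up the next order. Eq.~(\ref{main}) contains all of
them, provided that $\delta V$ is also kept in the integral (\ref{Mdef}). The
closed form (\ref{M}) omits only this last effect, which starts at
$\alpha_s^2$.

If instead $\mu\sim m$, the local vertex and the chromoelectric potential
contribute at first order in $\alpha_s\sim\beta$. The Higgs potential is then a
contact interaction and contributes at second order. Operators with more
derivatives, relativistic corrections, loop corrections to the contact
interaction and real gluons all enter at third order or later. The only second
order terms missing from Eq.~(\ref{main}) are the short distance $O(\alpha_s)$
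corrections to $Q$ and $D(0)$. These are real constants, so they enter
$\delta_H$ through $\beta\im R=-a/m$, which does not depend on the energy.
From Eqs.~(\ref{large}) and (\ref{R}), and $\im(\kappa+2a\Lambda)=-pS$, we get
\begin{equation}
\begin{aligned}
\frac{\delta_H}\xi={}&-\frac{C_F\alpha_s}3\bigl[D(4m^2)+D(0)\bigr]
\Bigl[1+\frac{\alpha_s}{4\pi}(a_1+2\beta_0\re\ell)\Bigr]\\
&+\frac{2\pi}{3\mu^2}\Bigl\{p^2S
+2a^2\Bigl[\ln\frac{2p}\mu+\re\psi(1-i\eta)\Bigr]\Bigr\}+C\alpha_s^2\;,
\end{aligned}
\label{nlo}
\end{equation}
up to third order terms. The number $C$ is independent of the energy.
Eq.~(\ref{main}) contains the parts of it that are enhanced by $m^2/\mu^2$ and
$m/\mu$. The remainder needs a two-loop matching calculation, which we have not
done.

The whole one-loop asymmetry is the term $2\pi p^2/3\mu^2$ of Eq.~(\ref{nlo}),
and it is of second order. The dispersion relation and $\varphi>0$ make
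$D(4m^2)$ and $D(0)$ positive. The leading term therefore has the opposite
sign to the one-loop result, and it survives at $\beta=0$.

\begin{table}
\caption{Values for stable quarks with $m_t=172.5$ GeV, $m_H=125$ GeV,
$a=15$ GeV ($\alpha_s\simeq0.13$, $\mu_R=50$ GeV) and $c_Y=0.91$
($\alpha_s$ at the scale $m_t$). Here $D(0)=0.481$. Case I uses $R=1-i\eta$,
and case II uses Eq.~(\ref{R}). Both use Eqs.~(\ref{series}) and (\ref{bessel})
for $M$. At threshold only $\beta\hat D$ is finite.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$\sqrt s$ & & & & \multicolumn{2}{c}{$\hat D$}
 & \multicolumn{3}{c}{$10^3\,\delta_H/A_RA_I$}\\
(GeV) & $Q$ & $\mu M$ & $D$ & I & II & one loop & I & II\\
\hline
345 & 0.68 & $0.645+0.476i$ & $2.21$ & & & 0 & $-1.7$ & $-1.8$\\
350 & 0.68 & $0.542+0.445i$ & $1.85+0.88i$ & $2.38+0.73i$ & $2.75+0.87i$
 & 1.2 & 1.0 & 1.2\\
365 & 0.67 & $0.383+0.416i$ & $1.18+1.24i$ & $1.24+1.22i$ & $1.33+1.32i$
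 & 3.4 & 3.3 & 3.6\\
380 & 0.66 & $0.303+0.390i$ & $0.80+1.25i$ & $0.80+1.20i$ & $0.84+1.28i$
 & 4.5 & 4.3 & 4.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates the formulas for the observed Higgs mass. The
difference between cases I and II gives a rough idea of the uncertainty. At
threshold the asymmetry is about $-2\times10^{-3}A_RA_I$ instead of zero. From
350 GeV upward it is close to the one-loop value, but only because large terms
cancel. In case I at 350 GeV, the one-loop value $\im D=0.88$ receives $+1.02$
from the change $M_0\to M$, $-1.08$ from the Coulomb phase in $R$, and $-0.10$
from $c_Y$. Treating the one-loop form factors as pointlike couplings would miss
the first of these. It would give $\im[RD+(R-1)D(0)]=-0.31$ at 350 GeV, which
has the wrong sign, and $0.82$ at 365 GeV, which is a third too small. The real
part of $\hat D$ governs the CP odd triple products at leading order in
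$\beta$. At 350 GeV it exceeds its one-loop value by 30 to 50\%.

Within a few $\Gamma_t$ of threshold, which is where $\delta_H$ changes sign,
the top width must be kept. One sets
$\kappa^2=-m(\sqrt s-2m+i\Gamma_t)$~\cite{FK}, and the top momentum $p$ becomes
an independent variable. Eq.~(\ref{M}) holds for this complex $\kappa$, also in
the toponium region. Let $G(p)$ and $i\bm pF(p)$ be the Fourier transforms of
$w_0/4\pi r$ and $-\hat{\bm r}w_1/4\pi r$, as in Ref.~\cite{JNS}. The local and
chromoelectric terms of Eq.~(\ref{main}) then hold with $R$ replaced by $F/G$.
The wave generated by the Higgs potential differs from its asymptotic form,
proportional to $Mw_1$, only for $r\lesssim1/\mu$. The same replacement
therefore applies to it, with a relative error of order
$(p^2+|\kappa|^2)/\mu^2$. Rescattering of the decay products and nonresonant
production are not included.

Away from this region, for $\sqrt s-2m\gg\Gamma_t$, the lepton spectra measure
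$\delta$ in the usual way~\cite{CKP},
\begin{equation}
\frac1N\Bigl[\frac{dN}{dx(l^+)}-\frac{dN}{dx(l^-)}\Bigr]
=\delta\,\bigl[f_L(x,\beta)-f_R(x,\beta)\bigr]\;.
\end{equation}
Here $x=4E(l^\pm)/\sqrt s$, and $f_{L,R}$ are the normalized $l^+$ spectra from
a top quark of definite helicity. The Coulomb interaction leaves the shape of
this difference unchanged, and its size is given by Eq.~(\ref{delta}).

In conclusion, we have extended the Higgs-induced CP asymmetry in
$e^+e^-\to t\bar t$ from one loop to all orders in the Coulomb interaction. The
result is contained in Eqs.~(\ref{M}), (\ref{R}) and (\ref{main}). Near
threshold, gluon exchange supplies the leading term, and for stable quarks it
reverses the sign of the asymmetry. At 365 and 380 GeV the enhanced QCD
corrections nearly cancel, and the asymmetry is $(3\hbox{--}5)\times10^{-3}A_RA_I$.

\end{document}
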